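\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rno}{\mathbb{R}^n_{\circ}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\title[Hilbert's fourth problem with constant flag curvature]{A short proof of the global classification for Hilbert's fourth problem with constant flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhao computed the distance functions of projectively flat Finsler metrics of constant flag curvature and classified the forward complete ones. We give a short, self-contained proof based on two facts: the reciprocal of the metric is a quadratic polynomial along every line, and a solution of the Funk equation obeys a global sign rule. The local classification is not used, and the cases of zero and negative curvature share one completeness argument.

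The proof applies to arbitrary domains. It also shows that the classification needs two corrections: the domain can be unbounded without being the whole space, and in negative curvature there is a fifth case. The uniqueness theorem and the completion theorem in positive curvature follow from the same two facts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Hilbert's fourth problem \cite{Hilbert} asks for the geometries in which straight segments are shortest paths. In the regular case one looks for Finsler metrics $F$ on a domain $\Omega\subset\R^n$ that are \emph{projectively flat}, meaning that their geodesics run along straight lines. There are many such metrics even when the flag curvature $\K$ is constant. The oldest examples come from the function
\begin{equation}\label{Theta}
\Theta(x,y):=\frac1{b(x,y)},\qquad b(x,y):=\sup\{s>0: [x,x+sy]\subset\Omega\}\in(0,+\infty].
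\end{equation}
If $\Omega$ is bounded, smooth and strongly convex, then $\Theta$ is the \emph{Funk metric}, with $\K=-\frac14$, and $\frac12\{\Theta(x,y)+\Theta(x,-y)\}$ is the \emph{Hilbert metric}, with $\K=-1$; see Funk \cite{Funk}. Berwald \cite{Be} found a forward complete non-Minkowskian example with $\K=0$ on the unit ball, and Bryant \cite{Bry} found non-Riemannian examples with $\K=1$ on the sphere.

For $\K\le0$, Berwald reduced the local problem to the \emph{Funk equation} $\Phi_{x^k}=\Phi\Phi_{y^k}$. Shen \cite{Sh1} produced solutions from the implicit equation $\Phi=\varphi(y+x\Phi)$, and Li \cite{Li} proved that all local solutions arise in this way. The global theory is due to Li and Zhao \cite{LZ}. Their proof starts from this local classification, develops an existence and uniqueness theory for the implicit equation, sorts the geodesics into types, and continues the local formulas by a separate argument for each type. It also invokes rigidity theorems for complete and for reversible metrics. More recently, Li, Liu and Zhang \cite[Theorems B and C]{LLZ} determined the maximal domain of a solution of the Funk equation and proved uniqueness on connected domains without completeness, again starting from Li's local results.

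In the proof below the implicit equation is never solved. A metric is given, so a solution $\Phi$ is already at hand, and we show that
\[
\Phi(x,y)-t\quad\text{and}\quad \Phi(\mathbf 0,y+tx)-t\quad\text{have the same sign for every real } t.
\]
The zeros of these two expressions give the formula for the metric and its uniqueness. The value $t=1$ gives the domain and its convexity, and the value $t=0$ gives the list of cases.

\subsection{Main results}
Throughout, $n\ge2$, $\Rno:=\R^n\setminus\{\mathbf 0\}$, and $F$ is a Finsler metric on a connected open set $\Omega\subset\R^n$ containing the origin. Put
\[
P:=\frac{y^kF_{x^k}}{2F},\qquad \psi:=F(\mathbf 0,\cdot),\qquad \phi:=P(\mathbf 0,\cdot),\qquad
\lambda_F(\Omega):=\sup_{\Omega\times\Rno}\frac{F(x,-y)}{F(x,y)}.
\]
A \emph{weak Minkowski norm} is a positively $1$-homogeneous function, positive and smooth on $\Rno$, whose unit ball is strictly convex. The function $\Theta$ of such a ball is its \emph{weak Funk metric}. On any convex domain we call the symmetrization of $\Theta$ the Hilbert metric.

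Theorems \ref{dist}--\ref{pos} correspond to the theorems with the same numbers in \cite{LZ}. The first gives the distance. The next two form the global classification, which is the main result.

\begin{theorem}\label{dist}
Let $\Omega$ be convex and let $F$ be projectively flat with constant flag curvature $\K$. For distinct $x_1,x_2\in\Omega$, with $F$ and $P$ evaluated at $(x_1,x_2-x_1)$,
\[
d_F(x_1,x_2)=
\begin{cases}
\dfrac{F}{1-P},&\K=0;\\[9pt]
\dfrac12\ln\dfrac{1-P+F}{1-P-F},&\K=-1;\\[9pt]
\arctan\dfrac{F^2+P^2-P}{F}+\arctan\dfrac PF,&\K=1.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{zero}
$(\Omega,F)$ is forward complete and projectively flat with $\K=0$ if and only if both of the following hold:
\begin{enumerate}[\rm (i)]
\item $\phi\ge0$ and $\Omega=\{\phi<1\}$;
\item for all $(x,y)\in\Omega\times\R^n$, $P(x,y)$ is the unique real root of $t=\phi(y+tx)$, and
\[
F=\psi(y+xP)\,\{1+x^kP_{y^k}\}\qquad (y\ne\mathbf 0).
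\]
\end{enumerate}
In this case $\Omega$ is convex, $P=\Theta$, and exactly one of the following occurs:
\begin{enumerate}[\rm (1)]
\item $\phi\equiv0$, and $(\Omega,F)=(\R^n,\psi)$ is a Minkowski space, which is backward complete with $\lambda_F(\Omega)<+\infty$;
\item $\phi\not\equiv0$, $(\Omega,F)$ is not backward complete, and $\lambda_F(\Omega)=+\infty$. If $\Omega$ is bounded and strictly convex, then $\phi$ is a weak Minkowski norm and $P$ is the weak Funk metric.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{neg}
$(\Omega,F)$ is forward complete and projectively flat with $\K=-1$ if and only if both of the following hold:
\begin{enumerate}[\rm (i)]
\item $\phi+\psi\ge0$ and $\Omega=\{\phi+\psi<1\}$;
\item for all $(x,y)\in\Omega\times\R^n$, the equations $t=(\phi\pm\psi)(y+tx)$ have unique real roots $\Phi_\pm(x,y)$, and
\[
F=\tfrac12\{\Phi_+-\Phi_-\},\qquad P=\tfrac12\{\Phi_++\Phi_-\}.
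\]
\end{enumerate}
In this case $\Omega$ is convex, $P+F=\Theta$, and $(P\pm F)(x,y)$ has the sign of $(\phi\pm\psi)(y)$. If $\psi$ is even and $\phi$ is odd, then $F$ is the Hilbert metric, it is backward complete, and $\lambda_F(\Omega)=1$. Otherwise $F$ is not backward complete and $\lambda_F(\Omega)=+\infty$.

If $\Omega$ is bounded and strictly convex, then $\phi+\psi$ is a weak Minkowski norm and exactly one of the following occurs, the inequalities being for $y\ne\mathbf 0$:
\begin{enumerate}[\rm (1)]
\item $\psi$ is even and $\phi$ is odd; then $-\psi<\phi<\psi$ and $-F<P<F$;
\item $\phi=\psi$; then $P=F$ and $2F$ is the Funk metric;
\item $\psi<\phi$; then $F<P$;
\item $-\psi<\phi<\psi$, but $\psi$ is not even or $\phi$ is not odd; then $-F<P<F$;
\item $\phi-\psi$ has a zero in $\Rno$ but does not vanish identically.
\end{enumerate}
\end{theorem}

For strictly convex $\Omega$, the standing assumption of \cite{LZ}, these are the statements given there, except on two points where those statements are false as printed.
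\begin{enumerate}[\rm (I)]
\item \textbf{Unbounded domains.} In \cite{LZ}, $\Omega$ is asserted to be bounded, or all of $\R^n$ when $\K=0$. A solid paraboloid carries forward complete examples for both curvatures (Example \ref{parab}).
\item \textbf{A fifth case.} Only cases (1)--(4) of Theorem \ref{neg} appear in \cite{LZ}. Case (5) occurs on the unit ball (Example \ref{fifth}).
\end{enumerate}

Two further theorems come from the same lemmas.

\begin{theorem}\label{uniq}
On a given domain $\Omega$ there is at most one forward complete projectively flat Finsler metric of constant non-positive flag curvature with prescribed $\psi$ and $\phi$.
\end{theorem}

Identify $\R^n$ with the open upper hemisphere of $\mathbb S^n$ by $x\mapsto(x,1)/\sqrt{1+|x|^2}$.

\begin{theorem}\label{pos}
Let $\Omega$ be convex and let $F$ be projectively flat with $\K=1$. Then:
\begin{enumerate}[\rm (i)]
\item $F$ is neither forward nor backward complete;
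\item the diameter is at most $\pi$, with equality if $\Omega=\R^n$;
\item if $\Omega=\R^n$ and $F$ extends to a Finsler metric on the closed hemisphere, then it extends to a complete Finsler metric on $\mathbb S^n$ with $\K=1$ and diameter $\pi$, whose geodesics are the great circles, each of length $2\pi$.
\end{enumerate}
\end{theorem}

Several ingredients are not new. The equivalence of (a) and (c) in Lemma \ref{sign} is due to Shen and Li near the origin, and its global form is in \cite{LLZ}, as is uniqueness for a fixed $\K$. Our proof of that lemma is the method of characteristics for Burgers' equation, applied to the off-solution values of $t$ as well. The formula for $\K=0$ is Shen's, and first integrals were used to derive it in \cite[Section 4]{Li}. Integrating the curvature equation along a line goes back to Funk and Berwald; see also Shen \cite{Sh0} and Troyanov \cite{Tr}. What we add is the sign rule and its use, in Proposition \ref{complete}, in place of the case analysis. The results of \cite{LZ} on maximal domains and Sobolev spaces are not treated here.

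\medskip
\noindent\textbf{Organization.} Section \ref{prelim} proves the basic lemmas, Theorem \ref{dist} and the completeness criterion. Sections \ref{sec0}, \ref{secneg} and \ref{secpos} treat $\K=0$, $\K=-1$ and $\K=1$.

\section{Preliminaries}\label{prelim}

We first prove the sign rule, then recall what is needed from Finsler geometry, and finally study the metric along lines.

\subsection{Positively homogeneous functions}
Call a real function on $\Omega\times\R^n$ \emph{admissible} if it is smooth on $\Omega\times\Rno$ and positively $1$-homogeneous in $y$. Such a function is continuous and vanishes at $y=\mathbf 0$. Both $F$ and $P$ are admissible. Differential equations are understood on $\Omega\times\Rno$.

\begin{lemma}[Sign rule]\label{sign}
For an admissible $\Phi$ with $\varphi:=\Phi(\mathbf 0,\cdot)$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\Phi_{x^k}=\Phi\,\Phi_{y^k}$;
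\item $\sgn\big(\Phi(x,y)-t\big)=\sgn\big(\varphi(y+tx)-t\big)$ for all $x\in\Omega$, $y\in\R^n$, $t\in\R$;
\item $\Phi=\varphi(y+x\Phi)$.
\end{enumerate}
When they hold, $\Phi(x,y)$ is the only real root of $t=\varphi(y+tx)$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Fix $\xi\in\R^n$ and $t\in\R$, and set $u(z):=\Phi(z,\xi-tz)-t$ for $z\in\Omega$. If $(\xi,t)=(\mathbf 0,0)$, then $u\equiv0$. Otherwise $\xi-tz\ne\mathbf 0$ at every zero $z$ of $u$, and near such a point
\[
u_{z^k}=\Phi_{x^k}-t\,\Phi_{y^k}=u\,\Phi_{y^k}.
\]
Along segments issuing from the zero this is a homogeneous linear ODE, so $u$ vanishes nearby. Thus the zero set of $u$ is open and closed, and $\sgn u$ is constant on $\Omega$. Take $\xi=y+tx$ and compare $z=x$ with $z=\mathbf 0$.

(b)$\Rightarrow$(c). By (b), $t=\varphi(y+tx)$ holds exactly when $t=\Phi(x,y)$. This also proves the last assertion.

(c)$\Rightarrow$(a). Let $y\ne\mathbf 0$. Then $\xi:=y+x\Phi\ne\mathbf 0$, since $\xi=\mathbf 0$ would give $\Phi=0$ and $y=\mathbf 0$. Put $\Delta:=1-x^i\varphi_{y^i}(\xi)$. Differentiating (c), and then contracting the first identity with $x^k$, we obtain
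\begin{equation}\label{Delta}
\Delta\,\Phi_{y^k}=\varphi_{y^k}(\xi),\qquad \Delta\,\Phi_{x^k}=\Phi\,\varphi_{y^k}(\xi),\qquad \Delta\,\{1+x^k\Phi_{y^k}\}=1 .
\end{equation}
Hence $\Delta\neq0$, and (a) follows.
\end{proof}

\subsection{Elements from Finsler geometry}
A Finsler metric is an admissible function $F$ such that $F>0$ and $([F^2]_{y^iy^j})$ is positive definite for $y\ne\mathbf 0$; see \cite{BCS}. Convexity and homogeneity give $F_{y^k}(x,y)v^k\le F(x,v)$. The distance $d_F(x_1,x_2)$ is the infimum of the lengths of piecewise smooth curves from $x_1$ to $x_2$. The metric is \emph{forward complete} if every constant-speed geodesic extends to $[0,+\infty)$. It is \emph{backward complete} if the reverse metric $\overleftarrow F(x,y):=F(x,-y)$ is forward complete.

We quote two classical formulas, due to Hamel \cite{Hamel} and Berwald \cite{Be}. The metric $F$ is projectively flat if and only if
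\begin{equation}\label{hamel}
F_{x^k}=y^jF_{x^jy^k}.
\end{equation}
In that case its geodesics are the constant-speed parametrizations of segments, and its flag curvature is
\begin{equation}\label{flag}
\K=\frac{P^2-y^kP_{x^k}}{F^2}.
\end{equation}
The next lemma is also Berwald's; we include its proof.

\begin{lemma}[\cite{Be}]\label{berwald}
$F$ is projectively flat with constant flag curvature $\K$ if and only if
\begin{equation}\label{B}
F_{x^k}=[PF]_{y^k},\qquad P_{x^k}=PP_{y^k}-\K FF_{y^k}.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $y^jF_{x^j}=2PF$ in $y^k$ shows that the first equation is equivalent to \eqref{hamel}. Assume it, and put $E_k:=F\{P_{x^k}-PP_{y^k}+\K FF_{y^k}\}$. By \eqref{flag}, the curvature equals the constant $\K$ exactly when $y^kE_k=0$. We show that this forces $E_k=0$. We have
\[
[PF]_{x^k}=E_k+\big[P^2F-\tfrac13\K F^3\big]_{y^k},\qquad [PF]_{x^ky^j}=F_{x^jx^k},
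\]
so $[E_k]_{y^j}=[E_j]_{y^k}$. Since $E_k$ is $2$-homogeneous, $0=[y^jE_j]_{y^k}=E_k+y^j[E_k]_{y^j}=3E_k$.
\end{proof}

\subsection{Projectively flat Finsler metrics}
In this subsection $F$ is projectively flat with constant flag curvature $\K$.

\begin{lemma}\label{line}
If $y\ne\mathbf 0$ and $[x,x+sy]\subset\Omega$, then, with $F$ and $P$ on the right evaluated at $(x,y)$,
\begin{equation}\label{L}
F(x+sy,y)=\frac{F}{(1-sP)^2+\K s^2F^2}.
\end{equation}
\end{lemma}

\begin{proof}
Along $s\mapsto(x+sy,y)$ we have $F'=2PF$ and, by \eqref{flag}, $P'=P^2-\K F^2$. Therefore
\[
(1/F)'=-2P/F,\qquad (1/F)''=2(P^2+\K F^2)/F,\qquad (1/F)'''=0,
\]
and \eqref{L} is Taylor's formula for $1/F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Segments minimize length, by the classical calibration argument. Indeed, let $\rho(z):=\int_0^1F(x_1+s(z-x_1),z-x_1)\,\dd s$ be the length of $[x_1,z]$. For $z\ne x_1$, \eqref{hamel} gives
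\[
\rho_{z^k}=\int_0^1\{sF_{x^k}+F_{y^k}\}\,\dd s=\int_0^1\frac{\dd}{\dd s}\{sF_{y^k}\}\,\dd s=F_{y^k}(z,z-x_1).
\]
Thus $\dd\rho_z(v)\le F(z,v)$. Integrating along any curve from $x_1$ to $x_2$, after its last visit to $x_1$, gives $d_F(x_1,x_2)=\rho(x_2)$. It remains to integrate \eqref{L} over $[0,1]$. For $\K=0,-1,1$ respectively, it has the primitives
\begin{equation}\label{prim}
\frac{sF}{1-sP},\qquad \frac12\ln\frac{1-sP+sF}{1-sP-sF},\qquad \arctan\frac{s(F^2+P^2)-P}{F}.\qedhere
\end{equation}
\end{proof}

Now let $\K=-\kappa^2$ with $\kappa\ge0$, and set
\[
\Phi_\pm:=P\pm\kappa F,\qquad \varphi_\pm:=\phi\pm\kappa\psi .
\]
By \eqref{B}, both $\Phi_\pm$ satisfy the Funk equation, so Lemma \ref{sign} applies to them.

\begin{proposition}\label{complete}
For $\K=-\kappa^2\le0$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $F$ is forward complete;
\item $\Phi_+=\Theta$;
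\item $\varphi_+\ge0$ and $\Omega=\{\varphi_+<1\}$.
\end{enumerate}
When they hold, $\Omega$ is convex, and $F$ is backward complete if and only if $\phi$ is odd and $\kappa\psi$ is even. If it is not backward complete, then $\lambda_F(\Omega)=+\infty$.
\end{proposition}

\begin{proof}
(a)$\Leftrightarrow$(b). Forward completeness means that every maximal ray $x+sy$, $0\le s<b=b(x,y)$, has infinite length. By \eqref{L} this length is
\[
\ell=\int_0^b\frac{F\,\dd s}{(1-s\Phi_+)(1-s\Phi_-)},
\]
and neither factor of the denominator vanishes on $[0,b)$. Hence $\Phi_-\le\Phi_+\le1/b=\Theta$. If $\Phi_+<\Theta$, then
\[
\ell\le\int_0^b\frac{F\,\dd s}{(1-s\Phi_+)^2}=\frac{F}{\Theta-\Phi_+}<+\infty .
\]
If $\Phi_+=\Theta$, then either $b<+\infty$ and the denominator vanishes at $b$, or $b=+\infty$ and the denominator has degree at most one. In both cases $\ell=+\infty$.

(b)$\Leftrightarrow$(c). The sign rule with $t=1$ says that, for $x\in\Omega$ and $z\in\R^n$,
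\begin{equation}\label{one}
\Phi_+(x,z-x)<1\iff\varphi_+(z)<1 .
\end{equation}
The choice $z=x$ gives $\Omega\subset\{\varphi_+<1\}$. Under (b), $\varphi_+\ge0$ and the left side of \eqref{one} means $[x,z]\subset\Omega$. This gives (c) and the convexity of $\Omega$. Under (c), the sign rule with $t=0$ gives $\Phi_+\ge0$. Then \eqref{one} says that $x+sy\in\Omega$ if and only if $s\,\Phi_+(x,y)<1$, for $s>0$. This is (b).

Now assume (a)--(c). By \eqref{hamel} and \eqref{flag}, $\overleftarrow F$ is projectively flat with the same curvature, and its function $\Phi_+$ is $-\Phi_-(x,-y)$. A non-negative positively $1$-homogeneous function is determined by the set where it is less than $1$. So by (c), $\overleftarrow F$ is forward complete if and only if $-\varphi_-(-y)=\varphi_+(y)$ for all $y$, that is,
\[
\phi(y)+\phi(-y)=\kappa\{\psi(-y)-\psi(y)\}.
\]
The left side is even and the right side is odd, so this holds exactly when both vanish. Finally, if $\lambda_F(\Omega)<+\infty$, then $F\le\lambda_F(\Omega)\overleftarrow F$. Every maximal ray then has infinite $\overleftarrow F$-length, so $F$ is backward complete.
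\end{proof}

\section{Projectively flat Finsler manifolds with $\K=0$}\label{sec0}

Here the sign rule determines $P$, and it remains to recover $F$.

\begin{proposition}\label{rep}
$F$ is projectively flat with $\K=0$ if and only if condition {\rm(ii)} of Theorem \ref{zero} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{sign}, the assertion about $P$ in (ii) is equivalent to the second equation of \eqref{B}. Assume it, and let $\xi$ and $\Delta$ be as in \eqref{Delta} with $\Phi=P$. The formula for $F$ in (ii) then reads $\Delta F=\psi(\xi)$.

The operators $D_k:=\partial_{x^k}-P\partial_{y^k}$ annihilate $P$ and $\xi$. Hence $D_k\Delta=-\phi_{y^k}(\xi)=-\Delta P_{y^k}$, and
\[
D_k(\Delta F)=\Delta\,\{F_{x^k}-[PF]_{y^k}\}.
\]
So the first equation of \eqref{B} is equivalent to $D_k(\Delta F)=0$, and it holds if $\Delta F=\psi(\xi)$.

Conversely, let $D_k(\Delta F)=0$. Fix $(x,y)\in\Omega\times\Rno$ and put $t:=P(x,y)$, so that $\xi=y+tx\ne\mathbf 0$ and $\phi(\xi)=t$. By the sign rule, $P(z,\xi-tz)=t$ for all $z\in\Omega$; in particular $\xi-tz\ne\mathbf 0$. The function $z\mapsto(\Delta F)(z,\xi-tz)$ therefore has partial derivatives $D_k(\Delta F)=0$. Its values at $z=x$ and $z=\mathbf 0$ are $(\Delta F)(x,y)$ and $\psi(\xi)$, so these are equal.
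\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Proposition \ref{rep} and Proposition \ref{complete} with $\kappa=0$ give the equivalence, the convexity of $\Omega$, and $P=\Theta$. They also show that $F$ is backward complete exactly when $\phi$ is odd, and that $\lambda_F(\Omega)=+\infty$ otherwise. Since $\phi\ge0$, it is odd only if $\phi\equiv0$. In that case (i) and (ii) give $\Omega=\R^n$, $P=0$ and $F=\psi$, and $\lambda_F(\Omega)$ is finite by compactness of the unit sphere. If $\Omega=\{\phi<1\}$ is bounded and strictly convex, then $\phi>0$ on $\Rno$, so $\phi$ is a weak Minkowski norm.
\end{proof}

\begin{example}\label{parab}
The projective map $T(x):=x/(1-x^n)$, where $x^n$ is the last coordinate, sends the unit ball diffeomorphically onto the solid paraboloid
\[
\Pi=\{z\in\R^n:|z|<1+z^n\},
\]
and it sends segments to segments. Push forward by $T$ Berwald's metric, which has $\psi=\phi=|\cdot|$, and the Klein model of hyperbolic space. The results are forward complete projectively flat metrics on $\Pi$ with $\K=0$ and $\K=-1$. The domain $\Pi$ is strictly convex, unbounded and different from $\R^n$.
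\end{example}

\section{Projectively flat Finsler manifolds with $\K=-1$}\label{secneg}

In negative curvature the two functions $\Phi_\pm$ determine the metric, so no further computation is needed.

\begin{proof}[Proof of Theorem \ref{neg}]
For $\K=-1$, the sum and the difference of the equations \eqref{B} are the Funk equations for $P+F$ and $P-F$. By Lemmas \ref{sign} and \ref{berwald}, condition (ii) therefore holds if and only if $F$ is projectively flat with $\K=-1$. Proposition \ref{complete} with $\kappa=1$ now gives the equivalence, the convexity of $\Omega$, the identity $P+F=\Theta$, the criterion for backward completeness, and $\lambda_F(\Omega)=+\infty$ when that criterion fails. If $F$ is backward complete, part (b) of the proposition for $\overleftarrow F$ gives $\Phi_-(x,y)=-\Theta(x,-y)$. Then $F$ is the Hilbert metric and $\lambda_F(\Omega)=1$. The assertion about signs is the sign rule with $t=0$.

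Let $\Omega=\{\phi+\psi<1\}$ be bounded and strictly convex. Then $\phi+\psi>0$ on $\Rno$, so it is a weak Minkowski norm and $P>-F$. On the connected set $\Rno$, the function $\phi-\psi$ is identically zero, or positive, or negative, or as in (5). The first two possibilities are (2) and (3). The third splits into (1) and (4), because in case (1) we have $(\phi-\psi)(y)=-(\phi+\psi)(-y)<0$. The relations between $P$ and $F$ follow from the assertion about signs, and in case (2) we get $2F=P+F=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Write $\K=-\kappa^2$. The identity $\phi+\kappa\psi=\Theta(\mathbf 0,\cdot)$ of Proposition \ref{complete} determines $\kappa$. If $\kappa=0$, Proposition \ref{rep} determines $F$. If $\kappa>0$, Lemma \ref{sign} determines $\Phi_\pm$, and $F=(\Phi_+-\Phi_-)/(2\kappa)$.
\end{proof}

\begin{example}[Shen's Randers metrics \cite{Sh2}]\label{fifth}
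On the unit ball take $0<|a|<1$ and set
\[
\Phi_+:=\Theta=\frac{\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}+\langle x,y\rangle}{1-|x|^2},\qquad
\Phi_-:=-\frac{\langle a,y\rangle}{1+\langle a,x\rangle},\qquad F:=\frac{\Phi_+-\Phi_-}2 .
\]
For $y\ne\mathbf 0$ the point $x+y/\Theta$ is a unit vector, so $1+\langle a,x+y/\Theta\rangle>0$, which says that $F>0$. As a positive sum of a Riemannian norm and a $1$-form, $F$ is a Finsler metric. The functions $\Phi_\pm$ satisfy Lemma \ref{sign}(c) with $\varphi_+=|\cdot|$ and $\varphi_-=-\langle a,\cdot\rangle$. Hence $y^kF_{x^k}=\frac12(\Phi_+^2-\Phi_-^2)$ and $P=\frac12(\Phi_++\Phi_-)$. By Theorem \ref{neg}, $F$ is forward complete and projectively flat with $\K=-1$. Since $\phi-\psi=-\langle a,\cdot\rangle$ changes sign, it belongs to case (5).
\end{example}

\begin{remark}
The proofs of \cite[Theorems 3.3 and 4.4]{LZ} assert that geodesics of different types cannot coexist on one manifold. They do coexist in Examples \ref{parab} and \ref{fifth}.

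Also, in case (1) of Theorem \ref{neg} the function $\Theta$ itself need not be strongly convex. If the boundary of a smooth bounded convex planar domain has zero curvature at exactly one point, then $\Theta$ is not a Finsler metric but its symmetrization is. This is the reason for our convention on Hilbert metrics.
\end{remark}

\section{Projectively flat Finsler manifolds with $\K=1$}\label{secpos}

Only Lemma \ref{line} and Theorem \ref{dist} are needed in this case. The gluing below is that of \cite{LZ}, and \eqref{L} shows that it is smooth.

\begin{proof}[Proof of Theorem \ref{pos}]
By the last primitive in \eqref{prim}, the part of a line inside $\Omega$ has length at most $\pi$ in either direction, and a full line has length exactly $\pi$. Since segments minimize length, (i) and (ii) follow.

For (iii), let $q(w):=(w^1,\dots,w^n)/w^{n+1}$, and put $\mathscr F:=q^*F$ off the equator of $\mathbb S^n$. By the hypothesis and $q(-w)=q(w)$, $\mathscr F$ extends from each open hemisphere to a Finsler metric on its closure. We check that the two extensions fit together smoothly.

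Let $(w,V)$ be a tangent vector of Euclidean length one with $(w^{n+1},V^{n+1})\ne(0,0)$. Write $(w,V)=(c(\theta),c'(\theta))$, where $c(\theta)=w_0\cos\theta+V_0\sin\theta$ is a great circle with $h:=w_0^{n+1}>0$ and $V_0^{n+1}=0$. Since $(w^{n+1},V^{n+1})=h(\cos\theta,-\sin\theta)$, the data $w_0$, $V_0$ and $\theta$ modulo $2\pi$ depend smoothly on $(w,V)$. With $x:=q(w_0)$ and $y:=V_0/h\in\Rno$, we have $q(c(\theta))=x+y\tan\theta$. So off the equator, \eqref{L} gives
\[
\mathscr F(w,V)=\frac{F(x,y)}{\big(\cos\theta-P(x,y)\sin\theta\big)^2+F^2(x,y)\sin^2\theta}.
\]
The right side is smooth also where $\cos\theta=0$. Hence the two extensions agree, with all their derivatives, at the vectors transverse to the equator. These are dense among the vectors based on the equator, so by continuity the agreement holds at all of them. Thus $\mathscr F$ is a smooth Finsler metric on $\mathbb S^n$, complete by compactness.

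In any chart given by central projection, \eqref{hamel} and $\K=1$ hold off the equator, and hence everywhere. So the geodesics are the great circles. The displayed function is $\pi$-periodic in $\theta$, and its integral over a period is the length $\pi$ of a line. Thus every half great circle has length $\pi$; for those in the equator this follows by continuity. Consequently great circles have length $2\pi$ and all distances are at most $\pi$. A minimizing geodesic from $w$ to $-w$ exists by compactness and covers a half great circle, so the diameter is $\pi$.
\end{proof}

\end{document}
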